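\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{tm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{asp}{Assumption}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Ca}{\mathcal{C}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\wto}{\rightharpoonup}

\title{Sharp Linear Landau Damping for Relativistic Plasmas\\ at All Wavevectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the relativistic Vlasov-Poisson system, on the torus and on $\R^3$, linearized about a homogeneous equilibrium of Gevrey class $1/\delta$. Young proved that each Fourier mode above a critical wavenumber decays like $\exp(-\epsilon t^{\delta})$, with constants depending on the mode in an unspecified way. We show that every mode, whether above, at or below the critical wavenumber, is the sum of boundedly many discrete waves and a remainder which keeps the exact stretched-exponential rate of free streaming, uniformly over all wavevectors $\xi\neq0$. For spherically symmetric equilibria two waves suffice, the remainder loses only a factor $(|\xi|t)^{1-\delta/2}$, and this power is optimal. Anisotropic equilibria are covered under a Gevrey condition whose index is sharp. We also find the blow-up rate of Young's constant at the critical wavenumber and the exact asymptotics for the J\"uttner distribution, and we rule out exponential decay without any symmetry of the data.
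\end{abstract}

\tableofcontents

\section{Introduction}

Landau \cite{L46} discovered that small density perturbations of a homogeneous, collisionless plasma die out even though the Vlasov-Poisson system has no dissipation. For non-relativistic plasmas on the torus this \emph{Landau Damping} is now well understood, including at the non-linear level \cite{MV11,BMM16,GNR21}. On the full space long waves are damped very weakly \cite{GS94}, and one must split off the plasma oscillations before the rest of the solution can be compared with free streaming. For analytic equilibria this is done by continuing the dispersion function across the continuous spectrum and taking residues \cite{BMM22,HNR21}.

Our subject is the \emph{relativistic Vlasov-Poisson system}
\begin{equation}
\textrm{rVP}^{\pm}:\ \left\{\begin{array}{l}
\partial_tf+v(p)\cdot\nabla_qf+\sigma\nabla_q\varphi\cdot\nabla_pf=0,\\[2pt]
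\triangle_q\varphi=4\pi\left(\int f\,d^3p-\overline\rho\right),
\end{array}\right.\qquad v(p)=\frac{p}{\langle p\rangle},\quad \langle p\rangle=\sqrt{1+|p|^2},
\end{equation}
with $\sigma=+1$ in the plasma-physics case and $\sigma=-1$ in the astrophysical case. Velocities are now bounded, so no non-zero distribution is analytic as a function of $v\in\R^3$, and Gevrey classes take the place of analytic ones. Moreover, waves faster than light meet no resonant particles and are not damped \cite{S94}.

The mathematical study of damping for rVP$^\pm$ was begun by Young \cite{Y15}. He linearized about a spherically symmetric, strictly decreasing equilibrium, took symmetric data, and assumed Gevrey regularity of index $s$ in the velocity. His main theorem says that if $|\xi|$ exceeds a critical value, then
\begin{equation}\label{young}
|\widehat{\rho^h_t}(\xi)|\le c_\xi\exp(-\epsilon_\xi t^{1/s})
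\end{equation}
for some $c_\xi,\epsilon_\xi>0$. He asked how these constants depend on $\xi$, expecting $\epsilon_\xi$ to vanish at the critical value. He treated the remaining modes heuristically, and he left open whether asymmetric data can decay exponentially.

Young later obtained uniform decay on tori so small that all modes are supercritical \cite{Y16}. Nguyen \cite{N23} described the undamped oscillations of non-relativistic plasmas with bounded velocities and called the critical wavenumber the \emph{survival threshold}. Han-Kwan, Nguyen and Rousset \cite{HNR24} treated the linearized relativistic Vlasov-Maxwell system, whose longitudinal part is linearized rVP$^+$. Recently Li, Nguyen and Xue \cite{LNX26} proved pointwise estimates for a class of equilibria that includes relativistic ones with polynomial tails. These last three papers are the closest to ours. They split the solution into waves and a remainder at all wavenumbers, for spherically symmetric equilibria, and their bounds on the remainder are algebraic in time.

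We prove such a splitting at the full Gevrey rate. Suppose that free streaming of the data gives a density of size $(1+\tau)^ne^{-\lambda\tau^\delta}$, where $\tau=2\pi|\xi|t$ and $\delta=1/s$, and that the equilibrium obeys a similar bound with the same $\lambda$. For a spherically symmetric equilibrium and either sign of $\sigma$, our main result (Theorem \ref{main}) gives
\begin{equation}\label{intro}
\Big|\widehat{\rho^h_t}(\xi)-\textrm{(at most two waves)}\Big|\le C\min\{1,|\xi|^2\}\,(1+\tau)^{n+1-\delta/2}\,e^{-\lambda\tau^\delta}
\end{equation}
with one constant $C$ for all $\xi\ne0$. Nothing is lost in $\delta$ or $\lambda$, and the power $1-\delta/2$ cannot be lowered. We need neither monotonicity of the equilibrium nor symmetry of the data. With more waves and a larger power, the theorem also covers anisotropic and unstable equilibria. Our other results answer Young's questions on the constants in \eqref{young} and on exponential decay. Everything here is linear, and we do not discuss the dispersion of the waves in physical space, for which see \cite{N23,HNR24,LNX26}.

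The difficulty lies just above the critical wavenumber. There the waves are very weakly damped, and in general there is no analytic continuation of which their frequencies could be poles. We define the frequencies by cutting off the Laplace integral at the time when the slope of $\lambda\tau^\delta$ equals the damping rate. The resulting extension is in the spirit of Dyn'kin's pseudoanalytic extensions \cite{D93}, and it leads to a version of the Weierstrass-Malgrange preparation theorem \cite{M66} that preserves $\lambda$. Non-analytic extensions of the dispersion function, of finite smoothness, were already used in \cite{N23,HNR24}.

Section \ref{results} contains the setup and the statements, and Section \ref{tools} the facts about Volterra equations on which the proofs rest. Section \ref{torus} treats one mode at a time, which suffices on the torus. Section \ref{space} proves the uniform results on $\R^3$. Explicit computations are placed in the Appendix.

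\section{Basic Setup and Statement of Results}\label{results}

\subsection{Basic Setup}

Throughout, the equilibrium $f_0(p)\ge0$ is a non-zero Schwartz function. The linearized system is
\[
\partial_th_t+v(p)\cdot\nabla_qh_t+\sigma\nabla_q\varphi_t\cdot\nabla_pf_0=0,\qquad\triangle_q\varphi_t=4\pi\rho^h_t,\qquad\rho^h_t=\int h_t\,d^3p .
\]
As in \cite{Y15}, spatial Fourier transforms use the kernel $e^{-2\pi i\xi\cdot q}$. On the torus of side $L$ we have $\xi\in L^{-1}\mathbb Z^3$, and $h_0$ has mean zero. For $\xi\ne0$ we assume $\hat h_0(\cdot,\xi)\in L^1(\R^3)$ and put
\[
\omega=\frac{\xi}{|\xi|},\qquad\tau=2\pi|\xi|t,\qquad\kappa=\sigma|\xi|^2,\qquad u=\omega\cdot v(p),\qquad\varrho(\tau)=\widehat{\rho^h_t}(\xi).
\]
The mode then evolves by
\begin{equation}\label{mode}
\partial_\tau\hat h+iu\hat h=\frac{i}{\pi\kappa}\,\varrho\;\omega\cdot\nabla_pf_0 .
\end{equation}

Write $p=\Gamma u\langle y\rangle\omega+y$, where $y\perp\omega$ and $\Gamma=(1-u^2)^{-1/2}$. Then $\langle p\rangle=\Gamma\langle y\rangle$ and $d^3p=\Gamma^3\langle y\rangle\,du\,dy$. Define, for $|u|<1$,
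\begin{equation}\label{marg}
g(u)=\Gamma^3\int\hat h_0\,\langle y\rangle\,dy,\qquad M_\omega(u)=\frac1\pi\int f_0\,dy,\qquad b_\omega=-M_\omega',
\end{equation}
and extend these functions by zero. Since $\omega\cdot\nabla_pu=\Gamma^{-3}\langle y\rangle^{-1}$, the measures $g\,du$ and $b_\omega\,du$ are the images of $\hat h_0\,d^3p$ and $-\pi^{-1}\omega\cdot\nabla_pf_0\,d^3p$ under $p\mapsto u$. Every $g\in C_c^\infty(-1,1)$ comes from some $\hat h_0(\cdot,\xi)\in C_c^\infty(\R^3)$.

We use three transforms:
\[
\F g(\tau)=\int g(u)e^{-iu\tau}du,\qquad\Ca g(z)=\int\frac{g(u)}{z-u}\,du,\qquad\tilde k(z)=\int_0^\infty e^{iz\tau}k(\tau)\,d\tau .
\]
They are related by $\widetilde{\F g}=i\,\Ca g$ for $\Im z>0$. Let $\HH=\{\Im z\ge0\}$. Values on the real axis are limits from above, and $k*l(\tau)=\int_0^\tau k(\tau-r)l(r)\,dr$. Duhamel's formula turns \eqref{mode} into
\begin{equation}\label{volt}
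\varrho=\alpha+\kappa^{-1}\beta_\omega*\varrho,\qquad\alpha=\F g,\qquad\beta_\omega=-i\F b_\omega .
\end{equation}
Here $\alpha$ is the density produced by free streaming. For large $\Im z$ we have $\tilde\varrho=\tilde\alpha/D$, where
\begin{equation}\label{disp}
D=1-\frac{\Phi_\omega}{\kappa},\qquad\Phi_\omega(z)=\tilde\beta_\omega(z)=\Ca b_\omega(z)=\int\frac{M_\omega(u)}{(z-u)^2}\,du .
\end{equation}
We call $\xi$ \emph{stable} if $D$ has no zero in $\HH$.

If $f_0=F_0(\langle p\rangle)$ is spherically symmetric, we drop the index $\omega$. In that case $M=2\Gamma^{-2}\int_\Gamma^\infty xF_0(x)\,dx$, and so
\begin{equation}\label{m}
b(u)=u\,m(u),\qquad m(u)=2\Gamma^2F_0(\Gamma)+4\int_\Gamma^\infty xF_0(x)\,dx .
\end{equation}
Let $\Upsilon=\sup\{|v(p)|:f_0(p)>0\}$. The function $m$ is smooth and even. It is positive for $|u|<\Upsilon$ and zero elsewhere, whether or not $f_0$ is monotone. Set
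\[
\kappa_+=\int\frac{u^2m(u)}{\Upsilon^2-u^2}\,du,\qquad\kappa_-=\int m(u)\,du .
\]
By Lemma \ref{zeros} below, $\xi$ is stable exactly when $|\xi|^2>\kappa_\sigma$. For strictly decreasing $f_0$ these are the supercritical modes of \cite{Y15}.

\subsection{Assumptions}

Fix $0<\delta<1$ and $\lambda>0$. For $n\in\R$ put
\[
W_n(\tau)=(1+\tau)^ne^{-\lambda\tau^\delta},\qquad\|k\|_n=\sup_{\tau\ge0}\frac{|k(\tau)|}{W_n(\tau)},\qquad\ell=1-\frac\delta2 .
\]
We measure the data by $\|\alpha\|_n$ or by $\N_n(\xi)=\|\alpha\|_n+\|g\|_{L^1}$.

\begin{asp}\label{A1}
There is an $n_0\in\R$ with $\sup_\omega\|\beta_\omega\|_{n_0}<\infty$.
\end{asp}

This is assumed in all that follows. Young supposes that the $j$-th derivatives along $\omega$ of $\hat h_0$ and $\omega\cdot\nabla_pf_0$, regarded as densities in $v$, are bounded by $C_\xi^{j+1}(j!)^s$. Integration by parts then bounds $|\alpha|$ and $|\beta_\omega|$ by a multiple of $\inf_j(j!)^s(C_\xi/\tau)^j$. By Stirling's formula $\|\alpha\|_{1/2}$ and $\|\beta_\omega\|_{1/2}$ are finite, with $\delta=1/s$ and $\lambda=sC_\xi^{-1/s}$.

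\begin{asp}\label{A2}
Either $f_0$ is spherically symmetric, or each $b_\omega$ is of Gevrey class $2$ on compact subsets of $(-1,1)$.
\end{asp}

If $\delta\ge1/2$, this follows from Assumption \ref{A1}. Any finite sum of drifting J\"uttner distributions satisfies both assumptions with $\delta=1/3$ (see the Appendix). In statements about a single wavevector, the assumptions are needed only for its own direction.

\subsection{Results on the Torus}

The theorems of this subsection concern individual modes, so they also hold for each fixed $\xi\in\R^3\setminus\{0\}$. We first determine which rates of decay can occur.

\begin{tm}\label{logint}
Let Assumption \ref{A2} hold, and suppose that $D$ has no zero with $\Im z>0$. Let $\Omega\ge0$ be non-decreasing on $[0,\infty)$. There is a datum with $\varrho\not\equiv0$ and $|\varrho(\tau)|\le e^{-\Omega(\tau)}$ for all $\tau\ge0$ if and only if
\[
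\int_1^\infty\frac{\Omega(\tau)}{\tau^2}\,d\tau<\infty .
\]
In that case the datum can be taken in the Schwartz class.
\end{tm}

So asymmetric data cannot give exponential decay, nor even the rate $e^{-ct/\log t}$. For spherically symmetric $f_0$ and $\sigma=+1$ the theorem applies to every mode.

\begin{tm}\label{single}
(i) If $\xi$ is stable and $n\ge n_0$, then $C^{-1}\|\alpha\|_n\le\|\varrho\|_n\le C\|\alpha\|_n$.

\noindent(ii) Let $f_0$ be spherically symmetric, $0<|\xi|^2\le\kappa_\sigma$, and $n\ge n_0+\ell$. The zeros of $D$ in $\HH$ are two real numbers $\pm x$ if $\sigma=+1$, and one point $iy$ if $\sigma=-1$. Summing over these zeros,
\[
\Big\|\varrho+i\sum_z\frac{\tilde\alpha(z)}{D'(z)}e^{-iz\tau}\Big\|_{n+\ell}\le C\|\alpha\|_n .
\]
On a given torus, of any size, $C$ can be chosen independent of $\xi$.
\end{tm}

Part (i) contains \eqref{young} and shows that every $\epsilon_\xi<\lambda(2\pi|\xi|)^\delta$ is admissible. It comes from the classical theory of weighted convolution algebras \cite{CNW73,GLS90}. For the thermal equilibrium we can replace the bound by an asymptotic formula.

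\begin{tm}\label{jutt}
The J\"uttner distribution $f_0=Ze^{-\langle p\rangle/\theta}$ satisfies Assumption \ref{A1} with
\[
\delta=\tfrac13,\qquad\lambda=\tfrac{3\sqrt3}{4}\,\theta^{-2/3},\qquad n_0=-\tfrac16 .
\]
Let $|\xi|^2>\kappa_\sigma$, let $\hat h_0(\cdot,\xi)$ be a Schwartz function, and suppose $\alpha=o(W_{-1/6})$ as $\tau\to\infty$. Then
\[
\widehat{\rho^h_t}(\xi)=\frac{Z\kappa}{(\kappa-\kappa_+)^2}\sqrt{\frac{8\pi}{3\Lambda}}\;e^{-\frac{3\sqrt3}4\Lambda}\left(A_+e^{-i\Theta}+A_-e^{i\Theta}+o(1)\right)
\]
as $t\to\infty$, where
\[
\Lambda=\Big(\frac{\tau}{\theta^2}\Big)^{1/3},\qquad\Theta=\tau-\frac34\Lambda-\frac\pi{12},\qquad A_\pm=\int\frac{\hat h_0(p,\xi)}{1\mp\omega\cdot v(p)}\,d^3p .
\]
\end{tm}

The hypothesis holds for compactly supported data of any Gevrey index below $3$. Unless $A_+=A_-=0$, such data decay at exactly the rate set by the equilibrium. In the physics literature, non-exponential contributions from the branch points at the speed of light go back at least to \cite{GNT75}.

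\subsection{Results on $\R^3$}

On the full space, wavevectors accumulate at the critical value and at zero, and the preceding estimates are not uniform. The following is our main result.

\begin{tm}\label{main}
Let Assumptions \ref{A1} and \ref{A2} hold, and let $\sigma=\pm1$. There are integers $N,d$, and monic polynomials $P_\xi$ $(\xi\in\R^3\setminus\{0\})$ of degree at most $N$, all independent of the data, with the following properties. The roots of $P_\xi$ in $\HH$ are exactly the zeros of $D$ there, and $P_\xi=1$ for large $|\xi|$. If $n\ge n_0+d\ell$ and $\N_n(\xi)<\infty$, then
\[
\widehat{\rho^h_t}(\xi)=\Pi_\xi(\tau)+R_\xi(\tau),\qquad P_\xi(i\partial_\tau)\Pi_\xi=0,
\]
where
\begin{equation}\label{mainest}
|R_\xi(\tau)|\le C\min\{1,|\xi|^2\}\;\N_n(\xi)\;(1+\tau)^{n+d\ell}e^{-\lambda\tau^\delta}\qquad(\tau\ge0)
\end{equation}
and $C$ is independent of $\xi$ and $h_0$. If $f_0$ is spherically symmetric, then $N=2$ and $d=1$.
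\end{tm}

We call a solution of $P(i\partial_\tau)\Pi=0$, with $P$ monic of degree at most $N$, an \emph{exponential polynomial of order $N$}. It is a combination of waves $\tau^je^{-i\zeta\tau}$ with $P(\zeta)=0$. The next theorem shows that neither the power $\ell$ nor the index $2$ in Assumption \ref{A2} can be improved. We make no claim about the best power when $d\ge2$.

\begin{tm}\label{sharp}
Let $\sigma=\pm1$.

\noindent(i) Let $f_0$ be spherically symmetric, $n\ge n_0+\ell$ and $\ell'<\ell$. For all $N$ and $C$ there are a wavevector $\xi$ and a datum $\hat h_0(\cdot,\xi)\in C_c^\infty$ with $\N_n(\xi)<\infty$ such that $\|\varrho-\Pi\|_{n+\ell'}>C\N_n(\xi)$ for every exponential polynomial $\Pi$ of order $N$.

\noindent(ii) For every $s>2$ there are a wavevector $\xi$ and compactly supported $f_0\ge0$ and $\hat h_0(\cdot,\xi)$ of Gevrey class $s$ for which $\varrho$ is not the sum of an exponential polynomial and a bounded function.
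\end{tm}

The index $2$ is the analogue of Pavlov's threshold for the finiteness of the discrete spectrum of non-self-adjoint Schr\"odinger operators \cite{P67}. Finally, we return to the constants in \eqref{young}.

\begin{tm}\label{const}
Let $f_0$ be spherically symmetric and let $h_0$ be a Schwartz function. Put $z_c=\Upsilon$ if $\sigma=+1$ and $z_c=0$ if $\sigma=-1$. Let $\xi\to\xi_c$ with $\Delta=|\xi|^2-\kappa_\sigma\downarrow0$. Suppose that $\|\alpha\|_n$ stays bounded for some $n$, and that $\tilde\alpha(z_c)\ne0$ at $\xi_c$. Fix $0<\lambda'<\lambda$, and let $c_\xi$ be the least constant for which $|\widehat{\rho^h_t}(\xi)|\le c_\xi e^{-\lambda'\tau^\delta}$ for all $t\ge0$. Then
\[
\log c_\xi=(1-\delta)\lambda'\left(\frac{\delta\lambda'}{\eta}\right)^{\delta/(1-\delta)}+O(1),
\]
where $\eta=\eta(\xi)>0$ satisfies, for a suitable point $x=x(\xi)$,
\begin{equation}\label{eta}
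\eta\sim\frac{\Delta}{\pi m(0)}\quad(\sigma=-1),\qquad\qquad
\eta\sim\frac{\pi x\,m(x)}{|\Phi'(\Upsilon)|},\quad\Upsilon-x\sim\frac{\Delta}{|\Phi'(\Upsilon)|}\quad(\sigma=+1).
\end{equation}
\end{tm}

Thus $\epsilon_\xi$ need not tend to zero at the critical value, but $c_\xi$ then blows up. For the J\"uttner distribution, $\log c_\xi$ grows like $\Delta^{-1/2}$ in the astrophysical case. In the plasma-physics case the growth is doubly exponential:
\[
\log\log c_\xi\sim\frac1{2\theta}\sqrt{\frac{|\Phi'(1)|}{2\Delta}} .
\]
The formula for $\sigma=+1$ in \eqref{eta} is Landau's law, in the form proved in \cite{N23} for non-relativistic plasmas.

\section{Volterra Equations with Gevrey Weights}\label{tools}

We use the following standard facts about the Gevrey classes $G^s$, $s>1$ (see \cite[Chap.~1]{R93}). They contain cut-off functions and are closed under products and composition. If $\chi$ is supported in a fixed interval and $|\chi^{(j)}|\le KC^j(j!)^s$, then $|\F\chi(r)|\le C'Ke^{-c|r|^{1/s}}$, with $C'$ and $c$ independent of $K$. If $|k(\tau)|\le Ce^{-c\tau^{1/s}}$, then $|\tilde k^{(j)}|\le (C')^{j+1}(j!)^s$ on $\HH$.

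Let $X_n$ be the Banach space of continuous functions on $[0,\infty)$ with $\|k\|_n<\infty$, and put
\[
|k|_*=\int_0^\infty e^{\lambda\delta\tau^\delta}|k(\tau)|\,d\tau .
\]
Since $\delta<1$, we have $|k|_*\le C\|k\|_n$. Also $|k*l|_*\le|k|_*|l|_*$. Let a parameter $\nu$ tend to a point $\nu_0$ of a metric space. We write $k_\nu\wto k$ in $X_n$ if $\|k_\nu\|_n$ is bounded for $\nu$ near $\nu_0$ and $k_\nu\to k\in X_n$ pointwise. By dominated convergence this implies $|k_\nu-k|_*\to0$.

\begin{lem}[Inversion]\label{inv}
(i) $\|k*l\|_n\le2^{|n|}\left(\|k\|_n|l|_*+|k|_*\|l\|_n\right)$.

\noindent(ii) Let $k_\nu\wto k$ in $X_n$, where $1+\tilde k$ has no zero in $\HH$. For $\nu$ near $\nu_0$ we have $(1+\tilde k_\nu)^{-1}=1+\tilde\I_\nu$ on $\HH$, with $\|\I_\nu\|_n$ bounded. Moreover $|\I_\nu-\I|_*\to0$, where $1+\tilde\I=(1+\tilde k)^{-1}$.
\end{lem}

\begin{proof}
For $0\le r\le\tau/2$, concavity gives $\tau^\delta-(\tau-r)^\delta\le\delta r(\tau-r)^{\delta-1}\le\delta r^\delta$. Hence
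\begin{equation}\label{half}
W_n(\tau-r)\le2^{|n|}e^{\lambda\delta r^\delta}W_n(\tau)\qquad(0\le r\le\tau/2).
\end{equation}
Splitting the convolution at $\tau/2$ proves (i).

For (ii) we quote Gelfand's weighted form of the Paley-Wiener theorem \cite[Chap.~2, \S4]{GLS90}. Let $w\ge1$ be a continuous submultiplicative weight on $[0,\infty)$ with $w(0)=1$ and $\tau^{-1}\log w(\tau)\to0$. If $k\in L^1(w)$ and $1+\tilde k\ne0$ on $\HH$, then $(1+\tilde k)^{-1}=1+\tilde\I$ with $\I\in L^1(w)$. Thus $|\I|_*<\infty$, and $|\I_\nu-\I|_*\to0$ because inversion is continuous in a Banach algebra.

Choose $J\in C_c([0,\infty))$ close to $\I$ in $|\cdot|_*$, and define $l_\nu$ by $(1+\tilde k_\nu)(1+\tilde J)=1-\tilde l_\nu$. For $\nu$ near $\nu_0$ we then have $2^{|n|}|l_\nu|_*\le1/2$, and $\|l_\nu\|_n$ is bounded. By (i) and induction, $\|l_\nu^{*j}\|_n\le j2^{1-j}\|l_\nu\|_n$. So the series $(1+\tilde J)\sum_j\tilde l_\nu^{\,j}$ bounds $\I_\nu$ in $X_n$.
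\end{proof}

We now extend $\tilde k$ to the lower half-plane. For $\zeta\in\C$ put $e_\zeta(\tau)=e^{-i\zeta\tau}$ and
\[
\eta=\max\{-\Im\zeta,0\},\qquad T(\zeta)=\left(\frac{\lambda\delta}{\eta}\right)^{1/(1-\delta)}\in(0,\infty].
\]
Thus $T(\zeta)$ is the time at which $\psi(\tau)=\lambda\tau^\delta$ has slope $\eta$. For $k\in X_n$ define
\[
k^\sharp(\zeta)=\int_0^{T(\zeta)}e^{i\zeta r}k(r)\,dr,\qquad Q_\zeta k(\tau)=\int_{T(\zeta)}^\tau e^{-i\zeta(\tau-r)}k(r)\,dr .
\]
Then $k^\sharp=\tilde k$ on $\HH$. Since $\tilde e_\zeta=i/(z-\zeta)$, we have
\begin{equation}\label{div}
e_\zeta*k=k^\sharp(\zeta)\,e_\zeta+Q_\zeta k,\qquad\widetilde{Q_\zeta k}(z)=i\,\frac{\tilde k(z)-k^\sharp(\zeta)}{z-\zeta}.
\end{equation}

\begin{lem}[Division]\label{divlem}
Let $k\in X_n$.

\noindent(i) $\|Q_\zeta k\|_{n+\ell}\le C\|k\|_n$, with $C$ independent of $\zeta\in\C$.

\noindent(ii) $k^\sharp$ is continuous on $\C$, and $|k^\sharp|\le|k|_*$. For every $J$, uniformly in $x\in\R$ and $\zeta\in\C$,
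\begin{equation}\label{taylor}
k^\sharp(\zeta)=\sum_{j=0}^J\frac{\tilde k^{(j)}(x)}{j!}(\zeta-x)^j+O(|\zeta-x|^{J+1}).
\end{equation}
(iii) If $k_\nu\wto k$ in $X_n$ and $\zeta_\nu\to\zeta$, then $k_\nu^\sharp(\zeta_\nu)\to k^\sharp(\zeta)$, and $Q_{\zeta_\nu}k_\nu\wto Q_\zeta k$ in $X_{n+\ell}$.
\end{lem}

\begin{proof}
(i) Let $r$ lie between $\tau$ and $T=T(\zeta)$. If $\tau<r<T$ then $\eta\le\psi'(r)$, and if $T<r<\tau$ then $\eta\ge\psi'(r)$. In both cases
\[
|e^{-i\zeta(\tau-r)}|\le e^{\eta(r-\tau)}\le e^{\psi'(r)(r-\tau)} .
\]
The right side does not involve $\zeta$. For $\tau>0$ we obtain
\[
e^{\lambda\tau^\delta}|Q_\zeta k(\tau)|\le\|k\|_n\int_0^\infty(1+r)^ne^{-\lambda\tau^\delta B(r/\tau)}dr,\qquad B(x)=(1-\delta)x^\delta+\delta x^{\delta-1}-1 .
\]
Here $B(1)=0$ and $B'(x)=\delta(1-\delta)x^{\delta-2}(x-1)$. Therefore $B\ge c(x-1)^2$ on $[\frac12,2]$, and $B\ge c(1+x^\delta)$ elsewhere. The first region contributes at most $C(1+\tau)^n\tau^{1-\delta/2}$ to the integral, and the second at most $Ce^{-c\tau^\delta}$.

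(ii) For $r\le T$ we have $\eta r\le\lambda\delta r^\delta$. This gives the bound, and continuity follows by dominated convergence. For \eqref{taylor}, expand $e^{i(\zeta-x)r}$ to order $J$ in the integral defining $k^\sharp$. The error is at most $|\zeta-x|^{J+1}r^{J+1}e^{\eta r}$, whose integral against $|k|$ over $[0,T]$ is $O(|\zeta-x|^{J+1})$. It remains to extend the other integrals to $[0,\infty)$. For $r\ge T$ we have $1\le\eta r^{1-\delta}/(\lambda\delta)$, so $\int_T^\infty r^j|k|\,dr\le C\eta^{J+1-j}\le C|\zeta-x|^{J+1-j}$.

(iii) The first claim follows from (ii). The second follows from (i) and the first identity in \eqref{div}.
\end{proof}

For $k\in X_n$, the function $1+\tilde k$ is smooth on $\HH$ and tends to $1$ at infinity. A zero has \emph{finite order} if some derivative does not vanish there. Such zeros are isolated in $\HH$, so if all zeros have finite order, there are finitely many.

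\begin{lem}[Preparation]\label{prep}
Let $k_\nu\wto k$ in $X_{n_0}$. Suppose that the zeros of $1+\tilde k$ in $\HH$ have orders at most $d$, adding up to $N$. For $\nu$ near $\nu_0$ there is a monic polynomial $P_\nu$ of degree $N$ such that $(1+\tilde k_\nu)(z+i)^N/P_\nu$ extends to a smooth function without zeros on $\HH$. For $n\ge n_0+d\ell$ and $\alpha\in X_n$, the solution of $\varrho+k_\nu*\varrho=\alpha$ satisfies
\[
\varrho=\Pi+R,\qquad P_\nu(i\partial_\tau)\Pi=0,\qquad\|R\|_{n+d\ell}\le C\|\alpha\|_n,
\]
with $C$ independent of $\nu$ and $\alpha$.
\end{lem}

\begin{proof}
We use induction on $d$. The case $d=0$ is Lemma \ref{inv}, with $P_\nu=1$.

Let $d\ge1$, and let $z_j$ be the distinct zeros of $1+\tilde k$, of orders $d_j$. Near $z_j$, in the whole complex plane, $1+k^\sharp(\zeta)$ is asymptotic to a non-zero multiple of $(\zeta-z_j)^{d_j}$. For real $z_j$ this follows from \eqref{taylor}. So $1+k^\sharp$ has winding number $d_j\ge1$ on every small circle about $z_j$. Since $k_\nu^\sharp\to k^\sharp$ uniformly, the continuous function $1+k_\nu^\sharp$ has a zero inside any such circle once $\nu$ is close to $\nu_0$. We can therefore choose zeros $\zeta_j=\zeta_j(\nu)$ of $1+k^\sharp_\nu$ with $\zeta_j\to z_j$.

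Expand in partial fractions:
\begin{equation}\label{pf}
\prod_j\frac{z+i}{z-\zeta_j}=1+\sum_j\frac{ic_j}{z-\zeta_j}.
\end{equation}
The $c_j$ have finite non-zero limits, because the $z_j$ are distinct and lie in $\HH$. For each $j$ we have $1+\tilde k_\nu=\tilde k_\nu-k_\nu^\sharp(\zeta_j)$, so \eqref{div} gives
\[
(1+\tilde k_\nu)\prod_j\frac{z+i}{z-\zeta_j}=1+\tilde l_\nu,\qquad l_\nu=k_\nu+\sum_jc_jQ_{\zeta_j}k_\nu .
\]
By Lemma \ref{divlem}(iii), $l_\nu\wto l$ in $X_{n_0+\ell}$. The limit satisfies $1+\tilde l=(1+\tilde k)\prod_j\frac{z+i}{z-z_j}$, so its zeros have orders $d_j-1$.

Apply the induction hypothesis to $l_\nu$, and call the resulting polynomial $P^1_\nu$. The solution of $\varrho_1+l_\nu*\varrho_1=\alpha$ is $\Pi_1+R_1$, with $\|R_1\|_{n+(d-1)\ell}\le C\|\alpha\|_n$. By \eqref{pf},
\begin{equation}\label{rho1}
\varrho=\varrho_1+\sum_jc_j\,e_{\zeta_j}*\varrho_1 .
\end{equation}
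Using \eqref{div} again, we find $\varrho=\Pi+R$ with
\[
\Pi=\Pi_1+\sum_jc_j\left(e_{\zeta_j}*\Pi_1+R_1^\sharp(\zeta_j)e_{\zeta_j}\right),\qquad R=R_1+\sum_jc_jQ_{\zeta_j}R_1 .
\]
Lemma \ref{divlem}(i) bounds $R$. Since $(i\partial_\tau-\zeta)(e_\zeta*\Pi_1)=i\Pi_1$, the polynomial $P_\nu=P_\nu^1\prod_j(z-\zeta_j)$ has the required properties.
\end{proof}

\noindent\textbf{Remark:} Any choice of zeros $\zeta_j\to z_j$ works in this proof. For a single kernel we take $\zeta_j=z_j$, so that the roots of the polynomial are just the zeros of $1+\tilde k$ in $\HH$. If $d=1$, then $\Pi_1=0$ and $\varrho_1=\alpha+\I_\nu*\alpha$, where $1+\tilde\I_\nu=(1+\tilde l_\nu)^{-1}$. If the sources also converge, $\alpha_\nu\wto\alpha$ in $X_n$, then Lemmas \ref{inv}(ii) and \ref{divlem}(ii) give
\begin{equation}\label{amp}
\Pi=\sum_ja_je_{\zeta_j},\qquad a_j=c_j\varrho_1^\sharp(\zeta_j)\longrightarrow\frac{(\lim c_j)\,\tilde\alpha(z_j)}{1+\tilde l(z_j)}=\frac{-i\tilde\alpha(z_j)}{\tilde k'(z_j)}.
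\end{equation}

The last lemma of this section is needed for long waves.

\begin{lem}\label{mult}
Let $g\in L^1(-1,1)$, and let $\phi$ be holomorphic with $|\phi|\le K$ on $|z|<2$. Then
\[
\|\F(\phi g)\|_n\le CK\left(\|\F g\|_n+\|g\|_{L^1}\right),
\]
and $\phi\,\Ca g-\Ca(\phi g)$ extends holomorphically across $[-1,1]$.
\end{lem}

\begin{proof}
Fix $1<s'<1/\delta$ and $\chi\in G^{s'}$, supported in $[-\frac32,\frac32]$ and equal to $1$ on $[-1,1]$. By Cauchy's estimates, $|\F(\chi\phi)(r)|\le CKe^{-c|r|^{1/s'}}$. For $\tau\ge0$ and $r\in\R$ we have
\begin{equation}\label{shift}
W_n((\tau-r)_+)\le(1+|r|)^{|n|}e^{\lambda|r|^\delta}W_n(\tau).
\end{equation}
Also $|\F g(\tau-r)|\le(\|\F g\|_n+\|g\|_{L^1})W_n((\tau-r)_+)$. The estimate now follows from
$2\pi\F(\phi g)(\tau)=\int_\R\F(\chi\phi)(r)\F g(\tau-r)\,dr$. The function in the last claim is $\int\frac{\phi(z)-\phi(u)}{z-u}g(u)\,du$, which is holomorphic on $|z|<2$.
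\end{proof}

\section{Linearized rVP on the Torus}\label{torus}

\subsection{Zeros of the Dispersion Function}

Part (i) of the next lemma is essentially contained in \cite{Y15,N23,HNR24}. The value $\kappa=0$ is included for use in Section \ref{space}.

\begin{lem}\label{zeros}
Let $\kappa\in\R$.

\noindent(i) Let $f_0$ be spherically symmetric. The zeros of $\kappa-\Phi$ in $\HH$ are simple. They are two points $\pm x$ with $x\ge\Upsilon$ if $0<\kappa\le\kappa_+$, and one point $iy$ with $y\ge0$ if $-\kappa_-\le\kappa<0$. For other $\kappa$ there are none. Moreover,
\[
\Phi(\pm\Upsilon)=\kappa_+,\qquad\Phi'(\Upsilon)<0,\qquad\Phi(0)=-\kappa_-,\qquad\Phi'(0)=-i\pi m(0).
\]
(ii) Under Assumption \ref{A2}, all zeros of $\kappa-\Phi_\omega$ in $\HH$ have finite order.
\end{lem}

\begin{proof}
(i) Since $m$ is even,
\[
\Phi(z)=\int\frac{u^2m(u)}{z^2-u^2}\,du=-\kappa_-+z\,\Ca m(z).
\]
For $\Im z>0$ this is real only when $z^2$ is real. On the real axis $\Im\Phi(u)=-\pi um(u)$. So $\Phi$ is real exactly on the imaginary half-axis and on the real rays $|x|\ge\Upsilon$. The function $\Phi(iy)$ increases from $-\kappa_-$ to $0$ with positive derivative. At $y=0$ we use $\Phi'(0)=\Ca m(0)=-i\pi m(0)$. On $[\Upsilon,\infty)$, $\Phi(x)=\Phi(-x)$ decreases from $\kappa_+$ to $0$ with negative derivative. At $x=\Upsilon$ we use monotone convergence.

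(ii) We need only consider the second alternative in Assumption \ref{A2}. In the open half-plane $\Phi_\omega$ is holomorphic and not constant. For real $|x|\ge1$, \eqref{disp} gives $\Phi_\omega'(x)=-2\int M_\omega(u)(x-u)^{-3}du\ne0$, because $M_\omega\ge0$.

Let $|x|<1$, and choose $\chi\in G^2$, compactly supported in $(-1,1)$ and equal to $1$ near $x$. The function $\Ca((1-\chi)b_\omega)$ is analytic near $x$, while $|\F(\chi b_\omega)(\tau)|\le Ce^{-c\sqrt\tau}$. Hence $|\Phi_\omega^{(j)}|\le C^{j+1}(j!)^2$ near $x$. If $x$ were a zero of infinite order, Taylor's formula would give
\[
|\kappa-\Phi_\omega(u)|\le\inf_{j\ge1}C^{j+1}j!\,|u-x|^j\le Ce^{-c/|u-x|}
\]
for real $u$ near $x$. This is impossible, since the logarithm of the modulus of a non-zero bounded holomorphic function is locally integrable on the boundary.
\end{proof}

\subsection{Proof of Theorem \ref{logint}}

We use two classical facts \cite[III.G and IV.D]{K88}. First, if $f\not\equiv0$ is entire of exponential type and $\int_\R(1+\tau^2)^{-1}\log^+|f|\,d\tau<\infty$, then $\int_\R(1+\tau^2)^{-1}\big|\log|f|\big|\,d\tau<\infty$. Second, if $\Omega$ is non-decreasing and $\int_1^\infty\Omega\tau^{-2}d\tau<\infty$, there is a non-zero $\phi\in C_c^\infty(-1,1)$ with $|\F\phi(\tau)|\le e^{-\Omega(|\tau|)}$.

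The generator of \eqref{mode} is bounded on $L^1(\R^3)$, so $\varrho$ is entire of exponential type. We have $\varrho=\alpha+\I*\alpha$, where $\I$ solves \eqref{volt} with $\beta_\omega/\kappa$ in place of $\alpha$. By hypothesis and Lemma \ref{zeros}, the zeros of $D$ in $\HH$ are real and of finite order. Lemma \ref{prep} then shows that $\I$ grows at most polynomially. As $\alpha$ is bounded, $\varrho$ grows at most polynomially for $\tau\ge0$. The same holds for $\tau\le0$, because $\overline{\hat h(-\tau)}$ also solves \eqref{mode}. The first fact now proves necessity.

Conversely, take $\phi$ as in the second fact. Choose $h_-\in C_c^\infty(\R^3)$ whose marginal in the sense of \eqref{marg} is $D\phi$, and set
\[
\hat h(\tau,p)=e^{-iu\tau}h_-(p)+\frac i{\pi\kappa}\,\omega\cdot\nabla_pf_0(p)\int_0^\infty e^{-iur}\F\phi(\tau-r)\,dr .
\]
Its integral over $p$ is $\F(D\phi)+\kappa^{-1}\F(\Phi_\omega\phi)=\F\phi$. So $\hat h$ solves \eqref{mode} with $\varrho=\F\phi$, and it is a Schwartz function of $p$. \qed

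\subsection{Proof of Theorem \ref{single}}

Take $k=-\beta_\omega/\kappa$, so that $D=1+\tilde k$. The upper bound in (i) follows from Lemma \ref{inv}. The lower bound follows from $\alpha=\varrho+k*\varrho$ and Lemma \ref{inv}(i). Part (ii) follows from Lemma \ref{zeros}(i), Lemma \ref{prep} and \eqref{amp}. As $|\xi|\to\infty$ we have $k\wto0$ in $X_{n_0}$, so the constants are uniform for large $|\xi|$. On a torus only finitely many wavevectors remain. \qed

\subsection{Proof of Theorem \ref{jutt}}

In the Appendix we show that $\beta=\beta_++\beta_-$, where $\beta_+$ is continuous, $\beta_-=\overline{\beta_+}$, and
\begin{equation}\label{betaJ}
\beta_+(\tau)=-iZ\sqrt{\frac{8\pi}{3\Lambda}}\;e^{-\frac{3\sqrt3}4\Lambda}e^{-i\Theta}\,(1+o(1))\qquad(\tau\to\infty).
\end{equation}
This proves the first assertion. Write $W=W_{-1/6}$. For fixed $r$ we have $\beta_\pm(\tau-r)/\beta_\pm(\tau)\to e^{\pm ir}$ and $W(\tau-r)/W(\tau)\to1$. By Theorem \ref{single}, $\varrho=O(W)$. Put
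\[
C_\pm=\frac{\tilde\varrho(\pm1)}{\kappa-\kappa_+},\qquad Y=\frac{\varrho-C_+\beta_+-C_-\beta_-}{W},
\]
so that $Y$ is bounded. Dominated convergence, justified by \eqref{half}, gives
\begin{align*}
\int_0^{\tau/2}\beta(\tau-r)\varrho(r)\,dr&=\sum_\pm\tilde\varrho(\pm1)\beta_\pm(\tau)+o(W),\\
\int_0^{\tau/2}\beta(r)\varrho(\tau-r)\,dr&=\kappa_+\sum_\pm C_\pm\beta_\pm(\tau)+W(\tau)\,(\beta*Y)(\tau)+o(W).
\end{align*}
Here we used $\tilde\beta(\pm1)=\kappa_+$. Insert these in \eqref{volt}. The terms containing $\beta_\pm$ cancel by the choice of $C_\pm$, and we are left with $Y-\kappa^{-1}\beta*Y\to0$. The resolvent kernel of this equation is integrable, so $Y\to0$. Finally, $\tilde\varrho(\pm1)=\kappa\tilde\alpha(\pm1)/(\kappa-\kappa_+)$ and $\tilde\alpha(\pm1)=\pm iA_\pm$. Together with \eqref{betaJ} this gives the formula. \qed

\section{Linearized rVP in $\R^3$}\label{space}

\subsection{Proof of Theorem \ref{main}}

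Regard $\nu=(\omega,|\xi|)$ as a point of the compact space $S^2\times[0,\infty]$. It suffices to prove the theorem for $\nu$ in a neighborhood of each point $\nu_0=(\omega_0,|\xi_0|)$. We then pass to a finite subcover, assign each $\xi$ to one member, and take the largest of the resulting $N$, $d$ and $C$.

\medskip\noindent\textbf{Case 1: $0<|\xi_0|\le\infty$.} The function $\beta_\omega(\tau)=\frac i\pi\int\omega\cdot\nabla_pf_0\,e^{-i\tau\omega\cdot v}d^3p$ is continuous in $\omega$. By Assumption \ref{A1}, the kernels $k_\nu=-\beta_\omega/\kappa$ therefore converge in the sense $\wto$ in $X_{n_0}$. The limit is zero if $|\xi_0|=\infty$. Lemmas \ref{zeros} and \ref{prep} give the result on a neighborhood of $\nu_0$, which we take bounded away from $|\xi|=0$.

\medskip\noindent\textbf{Case 2: $|\xi_0|=0$.} The kernels are now unbounded, and we first remove the two large zeros of $D$. In this step $\Phi_\omega=\Ca b_\omega$ and $D$ are considered on all of $\C\setminus[-1,1]$.

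Let $\mu_\omega=\int M_\omega\,du$, which is positive and continuous in $\omega$. By \eqref{disp}, $z^2\Phi_\omega(z)=\mu_\omega+O(1/|z|)$ uniformly in $\omega$. Fix a large $r_0\ge3$ and apply Rouch\'e's theorem in the variable $1/z$. For small $\kappa$, the function $D$ has exactly two zeros in $|z|\ge r_0$, namely
\[
\zeta_\pm=\pm(\mu_\omega/\kappa)^{1/2}(1+o(1)),
\]
and $|D|\ge c/|\kappa|$ on $|z|=r_0$. Put
\[
\phi(z)=-\frac{(z+i)^2}{\kappa(z-\zeta_+)(z-\zeta_-)},\qquad E=\frac{(z+i)^2D}{(z-\zeta_+)(z-\zeta_-)}=-\kappa\phi+\phi\,\Ca b_\omega .
\]
As $\nu\to\nu_0$, $\phi\to(z+i)^2/\mu_{\omega_0}$ locally uniformly. The function $E$ is holomorphic off $[-1,1]$ and tends to $1$ at infinity. By Lemma \ref{mult}, $E-\Ca(\phi b_\omega)$ is entire, so it equals $1$. Thus $E=1+\tilde k_\nu$ on $\HH$, where now $k_\nu=-i\F(\phi b_\omega)$.

These kernels are bounded in $X_{n_0}$ by Lemma \ref{mult}. They converge pointwise, as one sees by writing them as integrals over $p$. Hence $k_\nu\wto k$ in $X_{n_0}$, where
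\[
1+\tilde k=(z+i)^2\Phi_{\omega_0}/\mu_{\omega_0}.
\]
By Lemma \ref{zeros} with $\kappa=0$, the zeros of this function have finite order. So Lemma \ref{prep} applies to $k_\nu$.

Let $\Sigma(z)=\sum_\pm ia_\pm/(z-\zeta_\pm)$ be the sum of the principal parts of $\tilde\varrho=i\,\Ca g/D$ at $\zeta_\pm$. Then $\tilde\varrho-\Sigma$ is holomorphic for $|z|\ge r_0$ and vanishes at infinity. Consequently, for $|z|<2$,
\[
|\Sigma(z)|=\left|\frac1{2\pi i}\oint_{|w|=r_0}\frac{i\,\Ca g(w)}{D(w)}\frac{dw}{w-z}\right|\le C|\kappa|\,\|g\|_{L^1}.
\]
The function $E(\tilde\varrho-\Sigma)=-i\kappa\phi\,\Ca g-\Sigma E$ is holomorphic off $[-1,1]$ and vanishes at infinity. Lemma \ref{mult} and Liouville's theorem give
\[
E(\tilde\varrho-\Sigma)=i\,\Ca g_1,\qquad g_1=-\kappa\phi g+i\Sigma\phi b_\omega .
\]
In other words, $\varrho-a_+e_{\zeta_+}-a_-e_{\zeta_-}$ solves the Volterra equation with kernel $k_\nu$ and source $\F g_1$. By Lemma \ref{mult}, $\|\F g_1\|_n\le C|\kappa|\N_n(\xi)$. Lemma \ref{prep} now yields \eqref{mainest}, with $P_\xi=(z-\zeta_+)(z-\zeta_-)P_\nu$.

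\medskip
In both cases $D/P_\xi$ is smooth and has no zeros on $\HH$, which proves the statement about the roots. If $f_0$ is spherically symmetric, Lemma \ref{zeros}(i) shows that $1+\tilde k$ has at most two zeros in Case 1, all simple, and none in Case 2. Hence $N=2$ and $d=1$. \qed

\subsection{Modes Near the Critical Wavenumber: Proof of Theorem \ref{const}}\label{near}

Apply Lemma \ref{prep} to $k_\nu=-\beta/\kappa$ as $\Delta\downarrow0$. It provides a solution $\zeta=\zeta_1=x-i\eta$ of $\beta^\sharp(\zeta)=\kappa$ that tends to $z_c$. Since $\xi$ is stable, $\eta>0$. If $\sigma=+1$ there is a second zero, and because $\beta$ is real we may take it to be $\zeta_2=-\overline\zeta$.

Formula \eqref{taylor} at $z_c$ gives $\zeta-z_c\sim\sigma\Delta/\Phi'(z_c)$. By Lemma \ref{zeros}(i), this proves \eqref{eta} for $\sigma=-1$, and it locates $x$ for $\sigma=+1$. In the latter case \eqref{taylor} at $x$ reads $\kappa=\Phi(x)-i\eta\Phi'(x)+O(\eta^2)$. Taking imaginary parts, $\pi xm(x)=\eta\,(|\Phi'(\Upsilon)|+o(1))$. This completes the proof of \eqref{eta}.

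We may increase $n$ so that $n\ge n_0+\ell$. Then $\varrho=\sum_ja_je_{\zeta_j}+R$, where $e^{\lambda'\tau^\delta}R$ is uniformly bounded. By \eqref{amp}, the $a_j$ are bounded and $a_1$ has a non-zero limit. So $e^{\eta\tau}|\sum_ja_je_{\zeta_j}|$ is uniformly bounded. For $\sigma=-1$ it equals $|a_1|$. For $\sigma=+1$ it is at least $|a_1|$ at some point of every interval of length $\pi/x$. It follows that
\[
\log c_\xi=\sup_{\tau\ge0}\,(\lambda'\tau^\delta-\eta\tau)+O(1).
\]
The supremum is attained at $\tau=(\delta\lambda'/\eta)^{1/(1-\delta)}$ and has the stated value. \qed

\subsection{Proof of Theorem \ref{sharp}}

Part (ii) is a construction, given in the Appendix. To prove (i), we excite the weakly damped wave resonantly around the time $T(\zeta)$. Let $\Delta\downarrow0$, keep the notation of Section \ref{near}, and put
\[
T=T(\zeta),\qquad S=T^\ell,\qquad\varepsilon=1-|x|>0 .
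\]
For every $j$ we have $\eta/\varepsilon^j\to0$. Indeed, $\varepsilon\to0$ only if $\sigma=+1$ and $\Upsilon=1$, and then $\eta\le Cm(x)$, where $m$ vanishes to infinite order at $1$.

In \eqref{rho1} we have $\varrho_1=\alpha+\I_\nu*\alpha$, with $\I_\nu$ bounded in $X_n$. Applying \eqref{div} to $e_{\zeta_j}*\I_\nu$ gives
\begin{equation}\label{green}
\Big\|\varrho-\sum_jc_j'\,e_{\zeta_j}*\alpha\Big\|_{n+\ell}\le C\|\alpha\|_{n+\ell},
\end{equation}
where the coefficients $c_j'=c_j(1+\I_\nu^\sharp(\zeta_j))$ have finite non-zero limits.

\medskip\noindent\textbf{The data.} Since $\psi'(T)=\eta$ and $|\psi''(T)|S^2$ is constant,
\begin{equation}\label{window}
C^{-1}W_n(\tau)\le W_n(T)e^{-\eta(\tau-T)}\le CW_n(\tau)\qquad(|\tau-T|\le S).
\end{equation}
Let $\alpha_0(\tau)=W_n(T)e^{-i\zeta(\tau-T)}$ on $[T,T+S]$, and $\alpha_0=0$ elsewhere. Then $\|\alpha_0\|_n\le C$ and $\|\alpha_0\|_{n+\ell}\le C/S$.

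We must confine the spectrum of the data to $(-1,1)$. Fix $1<s'<1/\delta$ and $\chi\in G^{s'}$, compactly supported in $(-1,1)$, with $\chi(0)=1$. Set $K(r)=\frac\varepsilon{2\pi}e^{-ixr}\F\chi(\varepsilon r)$. Then
\begin{equation}\label{K}
\int_\R|K|\,dr\le C,\qquad\int_\R Ke^{ixr}dr=1,\qquad\int_{|r|\ge\eta^{-1/2}}|K|\,e^{2\lambda|r|^\delta}dr\to0 .
\end{equation}
To see the last claim, fix $a>0$ with $(1-a)/s'>\delta$. On the region of integration we eventually have $\varepsilon\ge|r|^{-a}$, and so $|K(r)|\le C\exp(-c|r|^{(1-a)/s'})$.

Let $\alpha=K\star\alpha_0$, where $\star$ is convolution on $\R$. Then $\alpha=\F g$ with
\[
g(u)=\frac1{2\pi}\chi\Big(\frac{u-x}\varepsilon\Big)\tilde\alpha_0(u)\in C_c^\infty(-1,1),\qquad\|g\|_{L^1}\le C .
\]
If $\tau-r\in[T,T+S]$ and $|r|\le\eta^{-1/2}$, the weights at $\tau-r$ and $\tau$ are comparable. For larger $|r|$ we use \eqref{shift} and \eqref{K}. This gives $\N_n(\xi)\le C$ and $\|\alpha\|_{n+\ell}\le C/S$. In particular the right side of \eqref{green} tends to zero.

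\medskip\noindent\textbf{The response.} Let $U_j(\tau)=\int_{-\infty}^\tau e^{-i\zeta_j(\tau-r)}\alpha_0(r)\,dr$. Both $K\star U_j$ and $e_{\zeta_j}*\alpha$ solve $U'+i\zeta_jU=\alpha$, so they differ by a multiple of $e_{\zeta_j}$. For $|w|\le1$ put
\[
\tau=T+Sw,\qquad V(w)=S\,W_n(T)e^{-i\zeta Sw}.
\]
By \eqref{window}, $|V(w)|$ is comparable to $W_{n+\ell}(\tau)$. Since $U_1(\tau)=W_n(T)e^{-i\zeta(\tau-T)}\min\{(\tau-T)_+,S\}$,
\[
\frac{K\star U_1(\tau)}{V(w)}=\int_\R K(r)e^{ixr}e^{\eta r}\min\{(w-r/S)_+,1\}\,dr\longrightarrow w_+ .
\]
The limit follows from \eqref{K}. Indeed, $\eta r\to0$ and $r/S\to0$ uniformly for $|r|\le\eta^{-1/2}$, while on the support of the integrand $r\le S\le T$ and so $e^{\eta r}\le e^{\lambda|r|^\delta}$.

If $\sigma=+1$, then $\zeta_1-\zeta_2=2x$. Hence $|U_2(\tau)|\le x^{-1}W_n(T)e^{-\eta(\tau-T)}$, and $U_2=0$ for $\tau<T$. The same bounds give $K\star U_2/V=O(1/S)$.

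\medskip\noindent\textbf{Conclusion.} Suppose (i) fails. Then there are exponential polynomials $\Pi$ of a fixed order $N$ for which $\|\varrho-\Pi\|_{n+\ell'}$ is bounded, and so $(\varrho-\Pi)/V\to0$ on $[-1,1]$. By \eqref{green} and the limits above, $w_+$ is then a pointwise limit on $[-1,1]$ of exponential polynomials $\Xi(w)$ of order $J=N+2$. The translates of such a function span a space of dimension at most $J$, so
\[
\det\left[\Xi\Big(\frac{j+j'+1-J}{J+1}\Big)\right]_{j,j'=0}^J=0 .
\]
For the function $w_+$, the entries of this matrix vanish when $j+j'<J$ and equal $1/(J+1)$ when $j+j'=J$. Its determinant is not zero, a contradiction. \qed

\section{Appendix: Computations for Particular Equilibria}

\subsection{The J\"uttner Distribution}

We prove \eqref{betaJ}. By \eqref{m},
\[
b(u)=2Zu\,(\Gamma^2+2\theta\Gamma+2\theta^2)\,e^{-\Gamma/\theta}.
\]
This is holomorphic inside the triangle with vertices $\pm1$ and $-i\sqrt3$, and continuous on the closed triangle. In $\beta=-i\F b$ we may therefore move the path of integration to the two lower sides. Let $\beta_+$ and $\beta_-$ be the contributions of the right and left sides. Since $b(-\overline u)=-\overline{b(u)}$, we have $\beta_-=\overline{\beta_+}$.

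On the right side $u=1-re^{i\pi/3}$ with $0<r\le2$, and $\Gamma=e^{-i\pi/6}(2r)^{-1/2}+O(\sqrt r)$. Thus
\[
\beta_+(\tau)=-iZe^{-i\tau}\int_0^2\exp\left(-e^{-i\pi/6}\Big[\tau r+\frac1{\theta\sqrt{2r}}\Big]\right)\left(1+O(\sqrt r)\right)\frac{dr}r,
\]
where the error term does not depend on $\tau$. The substitution $r=\Lambda w/(2\tau)$ turns the square bracket into $\Lambda(w/2+w^{-1/2})$. The function $w/2+w^{-1/2}$ has its only minimum at $w=1$, with value $3/2$ and second derivative $3/4$. Since $\Re e^{-i\pi/6}>0$, Laplace's method shows that the integral is asymptotic to
\[
e^{i\pi/12}\sqrt{\frac{8\pi}{3\Lambda}}\,\exp\Big(-\frac32e^{-i\pi/6}\Lambda\Big).
\]
This is \eqref{betaJ}.

Next consider a drifting distribution $f_0=\exp(-a\langle p\rangle+w\cdot p)$, where $w\in\R^3$ and $|w|<a$. Let $w_\perp$ be the part of $w$ orthogonal to $\omega$, and put $A=\Gamma(a-u\,w\cdot\omega)$ and $B=(A^2-|w_\perp|^2)^{1/2}$. Then $B^2\ge a^2-|w|^2$. Lorentz invariance gives $\int e^{-A\langle y\rangle+w_\perp\cdot y}\langle y\rangle^{-1}dy=2\pi e^{-B}/B$. Differentiating in $A$,
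\[
M_\omega=2A(1+B)B^{-3}e^{-B}.
\]
On a disc of radius $c(1-|u|)$ about $u\in(-1,1)$, this is holomorphic and bounded by $C\exp(-c(1-|u|)^{-1/2})$. So $M_\omega$ is analytic on $(-1,1)$, and Cauchy's estimates give $|M_\omega^{(j)}|\le C^{j+1}(j!)^3$ on $\R$, uniformly in $\omega$. Both assumptions therefore hold with $\delta=1/3$ and some $\lambda>0$.

\subsection{An Equilibrium with Infinitely Many Growing Waves}

We prove Theorem \ref{sharp}(ii) by perturbing a marginally stable profile. Fix $s>2$, and let $m_1\in G^s(\R)$ be even, positive on $(-\frac12,\frac12)$ and zero elsewhere. If $\sigma=-1$, put $m_0=m_1$. If $\sigma=+1$, put $m_0=(u^2-u_0^2)m_1$ with $u_0^2=1/250$, and choose $m_1$ so that
\begin{equation}\label{base}
\int_0^{1/2}um_0\,du>0,\qquad u_0^2\int m_1\,du>\int\frac{u^2m_1}{1-4u^2}\,du .
\end{equation}
This is possible by approximation, because both inequalities hold when $m_1$ is the indicator of $[-\frac1{10},\frac1{10}]$. For either sign, $M_0(u)=\int_u^{1/2}u'm_0(u')\,du'$ is positive on $(-\frac12,\frac12)$.

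Let $\Psi(z)=-\sigma z\,\Ca m_0(z)$. Its restriction to $\R$ is in $G^s$, and
\[
\Psi(-\overline z)=\overline{\Psi(z)},\qquad\Im\Psi(u)=\sigma\pi um_0(u),\qquad\Psi(z)=-i\pi|m_0(0)|z+O(|z|^2).
\]
For real $|x|\ge\frac12$, including $x=\infty$, we have $\Psi(x)=-\sigma\int m_0\,x^2(x^2-u^2)^{-1}du>0$. When $\sigma=+1$ this follows from \eqref{base}, and in that case also $\Psi(\pm u_0)=u_0^2\int m_1\,du>0$. So the boundary values of $\Psi$ avoid $(-\infty,0]$, except for $\Psi(0)=0$. By the argument principle and the open mapping theorem, $\Psi$ maps $\HH\setminus\{0\}$ into $\C\setminus(-\infty,0]$.

Put $a=1/(s-1)<1$. For small $\varepsilon>0$ define, with principal branches,
\[
H(\zeta)=\zeta\exp(-\varepsilon\zeta^{-a})\cos(\varepsilon\log\zeta),\qquad F=H\circ\Psi,\qquad b(u)=\frac\sigma\pi\,\Im F(u),
\]
and $F(0)=0$. Choose $\frac\pi2<\vartheta_0<\vartheta_1<\min\{\pi,\frac\pi{2a}\}$. Near $z=0$ we have $|\arg\Psi|\le\vartheta_0$. On $|\arg\zeta|\le\vartheta_1$ we have $|H(\zeta)|\le C|\zeta|\exp(-c\varepsilon|\zeta|^{-a})$. By Cauchy's estimates, on $|\arg\zeta|\le\vartheta_0$, $|\zeta|\le1$, all derivatives of $H$ tend to zero at the origin and
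\[
|H^{(j)}|\le C_\varepsilon^{j+1}(j!)^{1+1/a}=C_\varepsilon^{j+1}(j!)^s .
\]
Fa\`a di Bruno's formula now shows that $F\in G^s(\R)$. Thus $b$ is in $G^s$, odd, and supported in $[-\frac12,\frac12]$.

We claim that $M(u)=\int_u^{1/2}b\,du'$ is non-negative for small $\varepsilon$. As $\varepsilon\to0$, $\Im H(\zeta)/\Im\zeta\to1$ uniformly near the positive number $\Psi(\frac12)$. So $b\ge0$ on a fixed interval $[u_1,\frac12]$. Moreover $b\to um_0$ uniformly, so $M\to M_0>0$ uniformly on $[0,u_1]$. As $M$ is even, the claim follows. Fix such an $\varepsilon$, small enough that also $F(\infty)>0$.

Fix a direction $\omega$. In the coordinates of \eqref{marg} set $f_0=\pi M(u)\chi(y)$, where $\chi\ge0$ is a compactly supported $G^s$ function with integral $1$. Then $f_0\ge0$ is compactly supported and in $G^s$, and $b_\omega=b$. The bounded holomorphic functions $F-F(\infty)$ and $-\sigma\Ca b$ have the same imaginary part on $\R$ and vanish at infinity, so they coincide. For $\xi=\sqrt{F(\infty)}\,\omega$ we conclude that $D=F/F(\infty)$.

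As $z$ descends the imaginary axis to $0$, $\Psi(z)$ is positive and tends to zero. Because of the cosine, $D$ has infinitely many zeros on this axis. Take $\hat h_0(\cdot,\xi)=\omega\cdot\nabla_pf_0$. Then $\tilde\varrho=-i\pi\Phi_\omega/D$ has a pole at each of these zeros. But the transform of an exponential polynomial plus a bounded function has only finitely many poles with $\Im z>0$. \qed

\end{document}
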